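# Level Curvature Distribution for Aharonov–Bohm Systems with a Chaotic Contact: exact results at any conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact distribution of level curvatures, and of the whole tensor of second derivatives with respect to several fluxes, for any time-reversal invariant conductor that contains one ideal chaotic scatterer. It is a mixture of shifted and rescaled Zakrzewski–Delande laws, with parameters given by derivatives of the scattering matrix of the conductor. No assumption is made on the dimension, the disorder or the conductance. As an application we prove the Zakrzewski–Delande law, in tensor form, for diffusive networks on arbitrary graphs of bounded degree, three-dimensional lattices included, once the number of channels exceeds a fixed power of the size. The width is fixed by Kirchhoff's conductance tensor.

PACS numbers: 05.45.Mt, 73.23.-b, 72.15.Rn

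Since the work of Thouless [1], the response of energy levels to a magnetic flux has served to tell metals from insulators. In a time-reversal invariant system a nondegenerate level has zero slope at zero flux, so the response is measured by the second derivative $K$, the level curvature. Zakrzewski and Delande (ZD) [2] proposed that in chaotic systems it has the distribution

$$\mathcal P_\gamma(K)=\frac{\gamma^2}{2(K^2+\gamma^2)^{3/2}},\tag{1}$$

and this was soon derived for large Gaussian matrices [3]. Fyodorov and Sommers [4] obtained eq. (1) for a diffusive Aharonov–Bohm system from the supersymmetric $\sigma$-model. They showed that the first correction in the inverse conductance $1/g$ changes only the width $\gamma$.

Much effort then went into the deviations from eq. (1). Yurkevich and Kravtsov [5] found a change of shape at order $1/g^2$. Nonperturbative corrections were studied in the instanton approximation [6], and a log-normal law was obtained for strongly localized one-dimensional rings [7]. Simulations [8] gave $\langle|K|\rangle=\Delta\langle g\rangle/\pi$ in the metal, $\Delta$ being the mean level spacing. These analytical results are asymptotic, either near $g=\infty$ or deep in the insulator, and they concern a single flux. The recent rigorous theory of delocalization [9] treats spectra and eigenvectors in the absence of a varying flux.

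Here we show that the problem has an exact solution as soon as the system contains one scatterer from the circular orthogonal ensemble (COE). The rest of the system may be metallic, critical or insulating, and may enclose any number of fluxes. The solution, eq. (8), needs no expansion in $1/g$. It gives a criterion for the ZD law in an individual sample, eq. (12). It also leads to a proof of the ZD law for homogeneous diffusive networks in any dimension, eq. (25).

Two ingredients are borrowed. Weighting eigenphases by their velocity in order to count levels is a device from the theory of quantum graphs [10]. The stability of Cauchy-type matrix ensembles under taking corners goes back to Hua, and was applied to chaotic scattering by Brouwer [11].

We first fix the setting. The contact has $M$ channels and scattering matrix $\Sigma=UU^T$, with $U$ Haar distributed in $U(M)$. The fluxes $\phi=(\phi_1,\dots,\phi_p)$ are measured as phases. The rest of the system, called the sample, is described by an $M\times M$ unitary matrix $S(E,\phi)$. We assume that $S$ is analytic for $E$ in an interval $I$ and $\phi$ near zero, and that

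$$S(E,\phi)^T=S(E,-\phi),\qquad Q\equiv-iS^\dagger\partial_ES>0 .\tag{2}$$

The levels are the energies at which $\Sigma Sy=y$ for some unit vector $y$. The curvature tensor of a level is $K_{\mu\nu}=\partial_\mu\partial_\nu E$ at $\phi=0$, where $\partial_\mu=\partial/\partial\phi_\mu$.

For example, let $H(\phi)=H(-\phi)^T$ be an Anderson Hamiltonian on any finite lattice. Let $W$ be a real matrix with $M$ independent columns such that $W^T$ annihilates no eigenvector of $H(0)$. Then $S=1+2iW^T(H-E-iWW^T)^{-1}W$ satisfies eq. (2). The levels are those of $H-WVW^T$, where $\Sigma=(V-i)/(V+i)$, so that $V$ is a Lorentzian random matrix [11].

At $\phi=0$ write $S=\Omega^T\Omega$ with $\Omega$ unitary. The vectors $y=\Omega^\dagger x$ with $x\in\mathbb R^M$ form the real space $\mathcal L=\{y:Sy=\bar y\}$ of standing waves. For a unit vector $y\in\mathcal L$ we define a number $\tau$ and real symmetric $p\times p$ matrices $a,b$ by

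$$\tau=y^\dagger Qy,\qquad b_{\mu\nu}+ia_{\mu\nu}=y^\dagger Z_{\mu\nu}y,\qquad Z_{\mu\nu}=-S^\dagger\partial_\mu\partial_\nu S .\tag{3}$$

The first step is to count levels. The eigenphases $\theta_j(E)$ of $\Sigma S(E,0)$ can be chosen analytic in $E$ [12], and $\theta_j'=\tau_j\equiv y_j^\dagger Qy_j>0$. The law of $\Sigma$ does not change if we multiply it by $e^{-i\omega}$, with $\omega$ uniform on $[0,2\pi)$. The levels then solve $\theta_j(E)=\omega$ modulo $2\pi$. Changing the integration variable from $\omega$ to $E$ gives, for any nonnegative function $f$ of a level,

$$\Big\langle\sum_{E_k\in I}f\Big\rangle=\frac1{2\pi}\int_I dE\,\Big\langle\sum_{j=1}^M\tau_jf_j\Big\rangle ,\tag{4}$$

where $f_j$ is evaluated for the contact $e^{-i\theta_j(E)}\Sigma$.

At fixed $E$ the matrix $\Sigma S(E,0)$ is conjugate, through $\Omega$, to $\tilde\Sigma=\Omega\Sigma\Omega^T$, which is again a COE matrix. Its spectrum is almost surely simple, so by eq. (4) the levels are almost surely simple too. Its eigenvectors $x_j$ form a Haar orthogonal matrix independent of the eigenphases.

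Next we switch on the fluxes. We have $\Omega\Sigma S(E,\phi)\Omega^\dagger=\tilde\Sigma e^{i\Theta}$, where

$$\Theta=\sum\phi_\mu B_\mu+\tfrac12\sum\phi_\mu\phi_\nu\Gamma_{\mu\nu}+\dots$$

is Hermitian and $\Theta(\phi)^T=\Theta(-\phi)$. Hence the $B_\mu$ are imaginary and antisymmetric, and the $\Gamma_{\mu\nu}$ are real and symmetric. For $x=x_j$ the vectors $r_\mu=-iB_\mu x$ are real and orthogonal to $x$. Eq. (3) becomes

$$b_{\mu\nu}=r_\mu\cdot r_\nu,\qquad a_{\mu\nu}=-x^T\Gamma_{\mu\nu}x ,$$

so that $b\ge0$. Perturbation theory for the unitary matrix $\tilde\Sigma e^{i\Theta}$ gives $\partial_\mu\theta_j=0$ and

$$-\partial_\mu\partial_\nu\theta_j=a_{\mu\nu}+r_\mu^T\mathcal Yr_\nu,\qquad \mathcal Y=\sum_{m\ne j}\cot\frac{\theta_m-\theta_j}2\;x_mx_m^T .\tag{5}$$

By implicit differentiation, $K_{\mu\nu}=-\partial_\mu\partial_\nu\theta_j/\tau$.

It remains to find the law of $\mathcal Y$, given $x$ and $\theta_j$. Put $\lambda_m=\cot[(\theta_m-\theta_j)/2]$ in the COE density $\prod_{m<l}|e^{i\theta_m}-e^{i\theta_l}|$. The $M-1$ numbers $\lambda_m$ then have density proportional to

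$$\prod_{m<l}|\lambda_m-\lambda_l|\prod_m(1+\lambda_m^2)^{-(M+1)/2}.$$

The eigenvectors of $\mathcal Y$ are Haar distributed in $x^\perp$. So, as a real symmetric matrix on $x^\perp$, $\mathcal Y$ has the density $\mathcal F_{M-1}$, where for $q\times q$ matrices

$$\mathcal F_q(Y)=c_q\det(1+Y^2)^{-(q+2)/2}=c_q|\det(Y+i)|^{-(q+2)} .\tag{6}$$

This family is closed under taking corners. Let $Y'$ be the upper corner of size $q-1$, and let $(t,c)$ be the last column of $Y$. The Schur complement formula gives

$$|\det(Y+i)|^2=|\det(Y'+i)|^2\,[(c-c_0)^2+s^2],\qquad s=1+t^T(1+Y'^2)^{-1}t,\tag{7}$$

with $c_0$ independent of $c$. Integration of $\mathcal F_q$ over $c$ leaves a factor proportional to $s^{-(q+1)}$. Integration over $t$ then produces a constant times $\det(1+Y'^2)^{1/2}$. Thus $Y'$ has the density $\mathcal F_{q-1}$.

By this property and orthogonal invariance, the matrix $r_\mu^T\mathcal Yr_\nu$ is distributed as $b^{1/2}Yb^{1/2}$, with $Y$ drawn from $\mathcal F_p$. This includes singular $b$, since both matrices involve only a corner whose size is the rank of $b$. Inserting this in eq. (4), we arrive at the main result.

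**For every sample obeying eq. (2), and every $f\ge0$ that does not depend on the phase of $y$,**

$$\Big\langle\sum_{E_k\in I}f(E_k,y_k,K_k)\Big\rangle=\frac M{2\pi}\int_IdE\,\Big\langle\tau\,f\Big(E,\,y,\,\frac{a+b^{1/2}Yb^{1/2}}{\tau}\Big)\Big\rangle .\tag{8}$$

**On the right, $y$ is uniform on the unit sphere of $\mathcal L$, and $Y$ is independent of $y$ with density $\mathcal F_p$.**

In particular $1/\Delta=M\langle\tau\rangle/2\pi=\mathrm{Tr}\,Q/2\pi$. For one flux, the distribution of curvatures at energy $E$ is

$$\mathcal P(K)=\frac1{\langle\tau\rangle}\left\langle\frac{\tau^2b^2}{2[(\tau K-a)^2+b^2]^{3/2}}\right\rangle ,\tag{9}$$

the fraction being read as $\tau\,\delta(K-a/\tau)$ when $b=0$. If the sample is random and independent of the contact, both averages include its disorder. For each fixed sample, however weakly conducting, eq. (9) gives $|K|^3\mathcal P(K)\to\langle b^2/\tau\rangle/2\langle\tau\rangle$ as $|K|\to\infty$.

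The simplest case can be checked by hand. Close a clean one-channel lead by a contact with transmission amplitude $t$. The levels obey $\cos(E+\chi)=t\cos\phi$ with a flux-independent phase $\chi$, so $K=\pm t/\sqrt{1-t^2}$. In the COE $t$ is uniform on $[0,1]$, which gives eq. (1) with $\gamma=1$. This is eq. (9) with $a=0$ and $b=\tau=1$.

Eq. (8) reduces the validity of the ZD law to the self-averaging of $a$, $b$ and $\tau$. To quantify this, put $\bar\tau=\langle\tau\rangle$, choose a number $\bar b>0$, and let

$$(a',b',\tau')=(a/\bar b,\;b/\bar b,\;\tau/\bar\tau),\qquad u=(a',\,b'-1,\,\tau'-1).$$

For small $|u|$, the density of $K'=K\bar\tau/\bar b$ at given $u$, including the weight $\tau'$, is

$$f_u(K')=c_p\,\tau'^{\,1+p(p+1)/2}(\det b')^{(p+3)/2}\,|\det(\tau'K'-a'+ib')|^{-(p+2)} .$$

Factor $\det(K'+i)$ out of the last determinant. The matrices $(K'+i)^{-1}$ and $(K'+i)^{-1}K'$ have norm at most one. Hence $f_u/\mathcal F_p$ has first and second $u$-derivatives bounded uniformly in $K'$, for $|u|$ below a constant.

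For larger $|u|$ we use only that the mass of $f_u$ is $\tau'\le1+|u|$. In both cases $f_u$ differs from its first-order Taylor polynomial at $u=0$ by at most $C|u|^2$ in the total variation norm $\|\cdot\|_1$. Averaging gives

$$\big\|\text{law of }K'-\mathcal F_p\big\|_1\le C\big(|\langle u\rangle|+\langle|u|^2\rangle\big),\tag{10}$$

with $C$ depending only on $p$. To apply this we shall use that, for any $M\times M$ matrix $X$, the form $y^\dagger Xy$ has mean $\mathrm{Tr}X/M$ and variance at most $2\,\mathrm{Tr}X^\dagger X/M^2$.

Consider first a ring, that is, a two-terminal sample with $N$ channels at each end and both ends joined to the contact. Then $S(\phi)=e^{i\phi P}Se^{-i\phi P}$, where $P$ projects on one end. With $P'=S^\dagger PS$ we find

$$Z=(P'-P)^2-[P',P].$$

The polar decomposition [13] splits $S$ into $2\times2$ blocks with diagonal entries $\mp\sqrt{1-T_i}$ and off-diagonal entries $\sqrt{T_i}$, where $T_i$ are the transmission eigenvalues. In each block $y=x_ie_++ix_i'e_-$, with $e_\pm$ the real eigenvectors of the block. Choosing the sign of $e_-$ suitably, we get

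$$b=\sum_iT_i(x_i^2+x_i'^2),\qquad a=2\sum_i\sqrt{T_i(1-T_i)}\,x_ix_i' .\tag{11}$$

Take $\bar b=g/N$, where $g=\sum T_i$ is the Landauer conductance. Then $\langle u\rangle=0$, and $a'$ and $b'$ have variance at most $1/g$. By eq. (10), **every individual two-terminal sample with $g>0$ satisfies**

$$\|\mathcal P-\mathcal P_\gamma\|_1\le C\left[\frac1g+\frac{\mathrm{Tr}\,Q^2}{(\mathrm{Tr}\,Q)^2}\right],\qquad\gamma=\frac{g\Delta}{\pi}.\tag{12}$$

The ZD law therefore holds whenever many channels share both the transmission and the time delay.

Eq. (11) also allows a comparison with ref. [4]. For $p=1$ the mean of $|a+bY|$ over $Y$ is $\sqrt{a^2+b^2}$. Passing from the sphere to independent standard Gaussian variables $\xi_i,\xi_i'$, we obtain

$$\frac{\pi\langle|K|\rangle}{\Delta}=\Big\langle\Big|\sum_i\Big[T_i\frac{\xi_i^2+\xi_i'^2}2+i\sqrt{T_i(1-T_i)}\,\xi_i\xi_i'\Big]\Big|\Big\rangle=g+\frac{\sum_iT_i(1-T_i)}{2g}+O(1/g).\tag{13}$$

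The last form, for $g\ge1$, follows from Taylor's formula, because the cumulants of the sum up to fourth order are $O(g)$.

For a diffusive wire one has $\langle g\rangle\simeq g_0-1/3$ and $\sum T_i(1-T_i)\simeq g_0/3$, where $g_0=2\pi E_c/\Delta$ and $E_c$ is the Thouless energy [13]. Eq. (13) then gives $g_0-1/6$. The weak localization factor of ref. [4], evaluated for a ring, is $1-\Delta/(12\pi E_c)=1-1/(6g_0)$. The two results agree.

We now turn to a homogeneous diffusive system in which no element is special. It is a network of chaotic cavities, of the kind used for wires in ref. [14]. Take a connected graph with $\ell$ edges, diameter $D$ and no edge joining a vertex to itself. Each edge consists of two opposite arcs with $N$ channels each, so the total dimension is $\mathcal N=2\ell N$.

Let $\Pi_v$ project on the arcs arriving at a vertex $v$ of degree $d_v$. Its rank is $M_v=d_vN$. Let $J$ reverse the arcs, and let $\Sigma=\oplus_v\Sigma_v$, with independent COE blocks acting on the ranges of the $\Pi_v$. The $\mathcal N$ levels $E\in[0,2\pi)$ are defined by

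$$e^{iE}e^{iA}J\Sigma\,\psi=\psi,\qquad A=\sum_\mu\phi_\mu h^\mu ,\tag{14}$$

so that $\Delta=2\pi/\mathcal N$. Each $h^\mu$ is a real function on the arcs, odd under reversal, acting as a diagonal matrix.

Adding a gradient to $h^\mu$ is a gauge transformation. We therefore take the $h^\mu$ divergence free, $\mathrm{Tr}\,\Pi_vh^\mu=0$, and assume that they are linearly independent. Kirchhoff's conductance tensor is

$$g_{\mu\nu}=N\sum_{\text{edges }e}h^\mu_eh^\nu_e .\tag{15}$$

For the $d$-dimensional torus of side $L$, with one flux through each hole, $g_{\mu\nu}=NL^{d-2}\delta_{\mu\nu}$.

By a linear change of the fluxes we may assume $g_{\mu\nu}=N\delta_{\mu\nu}$. Put $\Lambda=\ell D$. From here on, constants depend only on $p$ and on the largest degree. We shall prove an error bound $C\Lambda^4/N$, so we may also assume that $N/\Lambda^4$ exceeds a large constant.

Any vertex $o$ can play the role of the contact. Put $\Sigma'=\Sigma(1-\Pi_o)$ and $z=e^{iE}$, and define

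$$G=(1-ze^{iA}J\Sigma')^{-1},\qquad\Psi=Gze^{iA}J\Pi_o,\qquad S=\Pi_o\Psi .\tag{16}$$

The vector $\Psi y$ is the wave produced by injecting $y$ at $o$. At $A=0$, the relation $\Sigma'^\dagger\Sigma'=1-\Pi_o$ gives

$$\Psi\Psi^\dagger=G+G^\dagger-1,\qquad S^\dagger\Pi_oG=\Psi^\dagger .$$

Let $h$ be a unit linear combination of the $h^\mu$, so that $\|h\|\le1$ and $\mathrm{Tr}\,h^2=2N$. Differentiating eq. (16) with respect to $E$, and twice with respect to the flux along $h$, and using $hJ=-Jh$, we get

$$Q=\Psi^\dagger\Psi,\qquad Z=\Psi^\dagger h(2G-1)h\Psi .\tag{17}$$

In particular $Q\ge1$, and eq. (2) holds. A shift of $E$ is absorbed in a common phase of the $\Sigma_v$, so no average depends on $E$.

We must check that $G$ exists for all $|z|=1$. It fails to exist only if eq. (14) has a solution vanishing at $o$. Such states span a subspace that reduces the contraction $J\Sigma'$ and is decoupled from $o$. So $S(E,0)$ is always defined and analytic, and the part of eq. (8) concerning $E$ and $y$ applies at every vertex.

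Suppose now that an eigenvector vanishes at some vertex. Then it vanishes at a neighbour of a vertex $w$ at which it is nonzero. The amplitude $y$ leaving $w$ therefore has a zero block. By eq. (8), applied at $w$, this has probability zero. Hence $J\Sigma'$ almost surely has spectral radius less than one, and $\Psi y$ is the eigenvector belonging to a level.

Our first estimate shows that eigenvectors are spread evenly. For a nonnegative function with $\Phi(c\psi)=|c|^2\Phi(\psi)$, let $[\Phi]=\langle\sum_k\Phi(\psi_k)\rangle$, the sum running over normalized eigenvectors at $A=0$. Since $|\Psi y|^2=\tau$, eq. (8) gives

$$[\Phi]=M_o\langle\Phi(\Psi y)\rangle=\langle\Phi(\Psi\xi)\rangle ,\tag{18}$$

where $\xi$ is a standard Gaussian vector in $\mathcal L$. The left side does not depend on which vertex is opened. We exploit this by moving the opened vertex along a path.

We need an elementary inequality. Let $P$ be real symmetric with $0\le P\le1$ and $\mathrm{Tr}P\ge N$. Let $\hat e$ be a unit vector and $k$ an integer with $1\le k\le N/4$. Then

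$$e^{-2k^2/N}\le\frac{\langle(\xi\cdot\hat e)^{2k}(\xi^TP\xi/\mathrm{Tr}P)^{1-k}\rangle}{\langle(\xi\cdot\hat e)^{2k}\rangle}\le e^{4k^2/N}.\tag{19}$$

With the weight $(\xi\cdot\hat e)^{2k}$, the mean of $\xi^TP\xi$ is at most $\mathrm{Tr}P+2k$. The lower bound follows by Jensen's inequality.

For the upper bound, replace $P$ by $P_1=P-P\hat e\hat e^TP/(\hat e^TP\hat e)$, or keep $P$ if $P\hat e=0$. Then $0\le P_1\le P$ and $t\equiv\mathrm{Tr}P_1\ge\mathrm{Tr}P-1$. Also $P_1\hat e=0$, so the weight drops out. Since $\det(1+2sP_1)\ge(1+2s)^t$, for $k\ge2$ we have

$$\langle(\xi^TP_1\xi)^{1-k}\rangle\le\frac1{\Gamma(k-1)}\int_0^\infty\frac{s^{k-2}\,ds}{(1+2s)^{t/2}}=\prod_{i=1}^{k-1}\frac1{t-2i}\le(\mathrm{Tr}P-2k)^{1-k}.$$

This proves eq. (19), the case $k=1$ being trivial. The inequality remains true with $(\xi^TX\xi)^k$ in place of $(\xi\cdot\hat e)^{2k}$, for any nonzero $X\ge0$. Indeed, $(\xi^TX\xi)^k$ is proportional to the average of $(\xi\cdot X^{1/2}\zeta)^{2k}$ over a Gaussian vector $\zeta$.

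Let $\sigma_v=|\Pi_v\psi|^2/M_v$, and let $\rho$ be the intensity per channel on an arc between neighbours $w$ and $w'$. Open the network at $w$. For $\psi=\Psi\xi$, both $\sigma_w$ and $\rho$ have the form $\xi^TP\xi/\mathrm{Tr}P$, with $P$ as above, while $\sigma_v$ is a nonnegative quadratic form.

By eqs. (18) and (19), $[\sigma_v^k\sigma_w^{1-k}]$ and $[\sigma_v^k\rho^{1-k}]$ differ by at most a factor $e^{6k^2/N}$. The same holds with $w'$ in place of $w$. Start at $w=v$, where $[\sigma_v]=1$ by completeness, and walk to $o$ in at most $D$ steps. This gives

$$\langle(M_o\sigma_v(\Psi y))^k\rangle=[\sigma_v^k\sigma_o^{1-k}]\le e^{12k^2D/N}.$$

Now $\bar\tau=\mathcal N/M_o$, and $\tau/\bar\tau$ is a convex combination of the numbers $M_o\sigma_v(\Psi y)$. Therefore

$$\langle(\tau/\bar\tau)^k\rangle\le e^{12k^2D/N},\qquad1\le k\le N/4 .\tag{20}$$

For $k=2$ this shows that $\tau'$ has variance $O(D/N)$.

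High moments in eq. (20) control operator norms. In real coordinates on $\mathcal L$ we have $\tau=x^T(\mathrm{Re}\,Q)x$, with the real part taken entrywise, and $\mathrm{Re}\,Q\ge Q/2$. On the unit sphere $\langle x_1^{2k}\rangle\ge(k/2eM_o)^k$ for $2k\le M_o$. Taking $k=\lfloor N/4D\rfloor$, we find

$$\langle\|Q\|^k\rangle^{1/k}\le\frac{4e\mathcal N}{k}\,e^{12kD/N}\le C\Lambda .$$

To pass from $Q$ to $G$, put $\mathcal V=J\Sigma'$. The identity $\Psi\Psi^\dagger=G+G^\dagger-1$ gives $\mathcal V^m=\int\bar z^m\Psi\Psi^\dagger\,dE/2\pi$ for $m\ge0$. For $s=1-\eta\in[0,1)$ and $G_s=(1-s\mathcal V)^{-1}$, it follows that

$$G_s^2=\int\frac{\Psi\Psi^\dagger}{(1-s\bar z)^2}\frac{dE}{2\pi},\qquad\|G_s^2\|\le\frac{q_s}\eta .$$

Here $q_s$ is the average of $\|Q(E)\|$ against the Poisson kernel $(1-s^2)/|1-s\bar z|^2$. By Jensen's inequality, $\langle q_s^k\rangle\le(C\Lambda)^k$.

Write $1-\mathcal V=(1-s\mathcal V)(1-X)$ with $X=\eta\mathcal VG_s$. Then $\|X\|\le1$ and $\|X^2\|\le\eta q_s$. If $\eta q_s\le1/2$, the formula $(1-X)^{-1}=(1+X)(1-X^2)^{-1}$ gives $\|G\|\le4/\eta$ at $z=1$. So the probability that $\|G\|>4/\eta$ is at most $(C\eta\Lambda)^k$. Since $k$ is large,

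$$\langle\|G\|^8\rangle+\langle\|Q\|^8\rangle\le C\Lambda^8 .\tag{21}$$

From now on $z=1$. Derivatives with respect to the $\Sigma_v$ are justified by replacing $\Sigma'$ with $s\Sigma'$ and letting $s\to1$. The limit is dominated, because $G-G_s=\eta G_s\mathcal VG$ implies $\|G_s\|\le2\|G\|$.

We next bound the fluctuations of traces. Haar measure on $U(M)$ satisfies the Poincaré inequality $\mathrm{Var}f\le(C/M)\langle|\nabla f|^2\rangle$ in the Hilbert–Schmidt metric, and the inequality extends to products of such groups [15]. Write $\mathrm{Tr}_wX=\mathrm{Tr}\,\Pi_wX$. Let $X$ be a product of $j\le3$ factors $G$ or $G^\dagger$ and boundedly many factors $\Sigma',\Sigma'^\dagger,J,h$.

Since $\delta G=GJ\,\delta\Sigma'\,G$, the variation of $\mathrm{Tr}_wX$ has the form $\mathrm{Tr}(X_1\delta\Sigma')+\mathrm{Tr}(X_2\delta\Sigma'^\dagger)$. The matrices $X_1,X_2$ have rank $O(N)$ and norm at most $C(1+\|G\|)^{j+1}$. Hence

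$$\mathrm{Var}(\mathrm{Tr}_wX)\le C\Lambda^{2j+2}.\tag{22}$$

In particular $\mathrm{Var}(\mathrm{Tr}Z)\le C\Lambda^8$.

It remains to compute $\langle\mathrm{Tr}Z\rangle$. By eq. (17),

$$\mathrm{Tr}Z=\mathrm{Tr}\,h(2G-1)h(G+G^\dagger-1).$$

Under the average over the common phase of the $\Sigma_v$, terms containing only $G-1$, or only $G^\dagger-1$, vanish. Using $G-1=J\Sigma'G$ and $JhJ=-h$, we get

$$\langle\mathrm{Tr}Z\rangle=2N-2\sum_{w\ne o}\langle\mathrm{Tr}_wFh\rangle,\qquad F=\Sigma'GhG^\dagger\Sigma'^\dagger .\tag{23}$$

The COE is invariant under the variations

$$\delta\Sigma_w=X\Sigma_w+\Sigma_wX^T,\qquad\delta\Sigma_w^\dagger=-\Sigma_w^\dagger X-X^T\Sigma_w^\dagger ,$$

with $X$ anti-Hermitian and supported in the block $w$. By complex linearity, $\langle\delta F\rangle=0$ for every $X$ in that block. With $R=1+\Sigma'GJ$,

$$\delta F=RXF-FXR^\dagger+R\Sigma'X^TGhG^\dagger\Sigma'^\dagger-\Sigma'GhG^\dagger X^T\Sigma'^\dagger R^\dagger .$$

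Take for $X$ the matrix unit with indices $(i,j)$, and sum the entries $(\delta F\,h)_{ij}$ over the block. The first two terms give products of traces. The last two give single traces, bounded by $CN(1+\|G\|)^3$. Thus

$$\langle\mathrm{Tr}_wR\;\mathrm{Tr}_wFh\rangle-\langle\mathrm{Tr}_wF\;\mathrm{Tr}_wR^\dagger h\rangle=O(N\Lambda^3).\tag{24}$$

Phase averaging gives $\langle\mathrm{Tr}_wR\rangle=M_w$ and $\langle\mathrm{Tr}_wR^\dagger h\rangle=\mathrm{Tr}_wh=0$. This is the step at which Kirchhoff's law enters. By eq. (22), the two covariances in eq. (24) are $O(\Lambda^5)$. So $\langle\mathrm{Tr}_wFh\rangle=O(\Lambda^3)$. There are at most $\ell$ terms in eq. (23), and we conclude that

$$\langle\mathrm{Tr}Z\rangle=2N+O(\Lambda^4).$$

We can now apply eq. (10) with $\bar b=2N/M_o$. By eqs. (17) and (21), $\langle\|Z\|^2\rangle\le C\Lambda^4$. Hence $y^\dagger Zy-\bar b$ has mean $O(\Lambda^4/N)$ and mean square $O(\Lambda^4/N+\Lambda^8/N^2)$.

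This holds for every unit direction $h$, so by polarization it controls all entries of $a'$ and $b'-1$. Eq. (20) controls $\tau'-1$. Finally, $\bar b/\bar\tau=N\Delta/\pi$. Undoing the linear change of the fluxes, we obtain the following statement.

**Let $K$ be the curvature tensor of a uniformly chosen level of the network (14), and let $g$ be the matrix (15). Then**

$$\Big\|\text{law of }\frac\pi\Delta\,g^{-1/2}Kg^{-1/2}-\mathcal F_p\Big\|_1\le C\,\frac{(\ell D)^4}{N},\tag{25}$$

**where $C$ depends only on the number of fluxes and the largest degree.**

For one flux this is the ZD law with $\gamma=g\Delta/\pi$. For the $d$-dimensional torus it applies as $L\to\infty$, provided $N\gg L^{4d+4}$. The mean free path is then of the order of one lattice spacing, so the system is diffusive on all larger scales.

The tensor law contains information that one flux cannot reveal. The signature of $K$ does not depend on the scale matrix $g$. So the fractions of levels that are minima, saddles and maxima at zero flux are universal, up to the error in eq. (25), however anisotropic the network is.

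To compute them, write the eigenvalues of $Y$ as $\tan\alpha_i$. Their density is proportional to $\prod_{i<j}|\sin(\alpha_i-\alpha_j)|\prod_i\cos\alpha_i$ on $(-\pi/2,\pi/2)^p$. For $p=2$, the integral over ordered angles is $3\pi/8$, of which $\pi/16$ comes from positive angles. Minima, saddles and maxima thus have weights $1/6$, $2/3$ and $1/6$. For $p=3$ the two integrals are $\pi/12$ and $\pi/48-1/18$. Minima and maxima each have weight $1/4-2/(3\pi)\approx0.038$, and each kind of saddle has weight $1/4+2/(3\pi)$.

Two limitations should be stated. Eq. (8) requires an ideal chaotic scatterer, so it does not cover a white-noise ring without such a contact. Also, the power of the size in eq. (25) comes from crude norm estimates. We expect large conductance to be enough, but have not proved this for general networks. Neither the conductance nor the size is restricted in eq. (8). Within its setting, the deviations from the ZD law in the metal, at the Anderson transition and in the insulator are all determined by the joint distribution of $a$, $b$ and $\tau$ at a single energy.

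---

[1] D. J. Thouless, Phys. Rep. **13**, 93 (1974).

[2] J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993).

[3] F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994); Phys. Rev. E **51**, 2647 (1995); Y. V. Fyodorov and H.-J. Sommers, Z. Phys. B **99**, 123 (1995).

[4] Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. E **51**, R2719 (1995), cond-mat/9412108.

[5] I. V. Yurkevich and V. E. Kravtsov, cond-mat/9609106; C. Basu, C. M. Canali, V. E. Kravtsov and I. V. Yurkevich, cond-mat/9712147.

[6] V. E. Kravtsov and I. V. Yurkevich, cond-mat/9612036; E. Kanzieper and V. E. Kravtsov, cond-mat/9907041.

[7] M. Titov, D. Braun and Y. V. Fyodorov, cond-mat/9611235.

[8] D. Braun, E. Hofstetter, A. MacKinnon and G. Montambaux, Phys. Rev. B **55**, 7557 (1997).

[9] H.-T. Yau and J. Yin, arXiv:2501.01718; F. Yang and J. Yin, arXiv:2612.36895.

[10] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000); G. Berkolaiko and B. Winn, arXiv:0801.4104.

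[11] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[13] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[14] S. Iida, H. A. Weidenmüller and J. A. Zuk, Ann. Phys. (N.Y.) **200**, 219 (1990).

[15] E. Meckes and M. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013). The Poincaré inequality follows from the logarithmic Sobolev inequality for $U(M)$, with constant of order $1/M$, proved there.
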